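\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\lS}{\underline S}
\newcommand{\uS}{\overline S}

\title{Global dynamics and exact multiplicity of steady states for the
Shigesada--Kawasaki--Teramoto competition model at the onset of segregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Shigesada--Kawasaki--Teramoto competition model when the diffusion rate $d_2$ lies above, or slightly below, the critical value $a_2/\lambda_1$. Here $\lambda_1$ is the least positive Neumann eigenvalue, assumed simple, and $a_1/a_2>b_1/b_2$. In dimensions $N\le4$ we find all nonconstant positive steady states for a large cross-diffusion rate $\alpha$. They form two curves. Each curve has exactly one turning point, at a distance of order $\alpha^{-1/2}$ from the critical value, and stability changes there. This proves the connection of branches conjectured by Kuto and Wu. For the model with one cross-diffusion term and large $d_1$, we then prove that every solution converges to a steady state, for all $\alpha\ge0$ and without restriction on the initial data, and we determine which steady states are joined by orbits. This holds in one and two dimensions, and under an explicit condition in dimensions three and four.
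\end{abstract}

\section{Introduction}

We consider the competition system
\begin{equation}\label{SKT}
\begin{cases}
u_t=d_1\Delta[(1+\alpha v)u]+u(a_1-b_1u-c_1v)&\text{in }\Omega\times(0,\infty),\\
v_t=d_2\Delta[(1+\beta u)v]+v(a_2-b_2u-c_2v)&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
with nonnegative initial data, in a smooth bounded domain $\Omega\subset\mathbb R^N$. The unknowns are the densities of two species. The positive constants $d_i$, $a_i$ and $b_i,c_i$ describe random movement, growth and competition. The cross-diffusion rates $\alpha,\beta\ge0$ measure how strongly each species avoids the other. We put $A=a_1/a_2$, $B=b_1/b_2$, $C=c_1/c_2$, and write $\lambda_1$ for the least positive Neumann eigenvalue of $-\Delta$.

Shigesada, Kawasaki and Teramoto \cite{SKT} introduced such systems to explain the coexistence of competitors by spatial segregation. If $\alpha=\beta=0$, convex domains carry no stable nonconstant steady states \cite{KiW}, and $v$ dies out when $A>\max\{B,C\}$. The basic problem is to decide when cross-diffusion changes this outcome, and what the solutions then do.

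Steady states with layers were constructed in \cite{MNTT}, and their stability was studied in \cite{Ka}. Lou and Ni \cite{LN} derived the shadow systems which govern steady states as $\alpha\to\infty$. In the first one, $uv$ equals a constant $\tau$ and
\begin{equation}\label{sh1}
d_2\Delta v+v(a_2-c_2v)-b_2\tau=0,\qquad
\int_\Omega\frac1v\Bigl(a_1-\frac{b_1\tau}{v}-c_1v\Bigr)=0 .
\end{equation}
In the second one, $v$ is of order $1/\alpha$ and $w=\lim\alpha v$ satisfies
\begin{equation}\label{sh2}
d_1\Delta[(1+w)u]+u(a_1-b_1u)=0,\qquad d_2\Delta[(1+\beta u)w]+w(a_2-b_2u)=0 .
\end{equation}
Further existence and nonexistence results for steady states are in \cite{LaTW,LoTW}.

For $A>B$, both shadow systems degenerate as $d_2\uparrow a_2/\lambda_1$. Lou, Ni and Yotsutani \cite{LNY1} found solutions of \eqref{sh1} on an interval which shrink to zero in this limit. For large $d_1$ and $\alpha$ they give stable steady states of \eqref{SKT}; see Ni, Wu and Xu \cite{NWX} and, in higher dimensions, \cite{LNY2}. Kuto \cite{Ku} found solutions of \eqref{sh2} on an interval which blow up in the same limit. After the work of Li and Wu \cite{LW} on large $d_1$, Kuto and Wu \cite{KW} constructed such solutions for $N\le4$, $d_1>0$ and $\beta\ge0$, and proved that the corresponding steady states of \eqref{SKT} are unstable. They conjectured that these lower branches join the stable upper ones. Their construction fixes $d_2$ before letting $\alpha\to\infty$, so it does not reach the region where the branches could meet.

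For the evolution problem, global existence with $\beta=0$ was proved in \cite{LNW} for $N=2$ and in \cite{BDD} for $N\le4$. Recently Bai, Guo and Zhou \cite{BGZ} proved global existence and boundedness in general, with bounds that depend on the coefficients. The behavior as $t\to\infty$ is much less understood. The fate of the solutions which leave the lower branches is listed as an open problem in \cite{KW}, where the lack of estimates uniform in $\alpha$ is also pointed out.

In this paper we prove the conjecture in the setting of \cite{KW}, and show that no other nonconstant positive steady states exist near or above the critical value. For $\beta=0$ and large $d_1$ we determine the long-time behavior of all solutions in this range of $d_2$, for every $\alpha\ge0$. To our knowledge, convergence of all solutions of \eqref{SKT} was not known in any regime where cross-diffusion produces stable patterns.

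\section{Formulation of the problem and main results}

Throughout, $N\le4$. After rescaling $x,t,u,v$ and renaming $d_i,\alpha,\beta$, we may assume that $|\Omega|=1$ and
\begin{equation}\label{S}
\begin{cases}
u_t=d_1\Delta[(1+\alpha v)u]+uf,\qquad f=A-Bu-Cv,\\
v_t=d_2\Delta[(1+\beta u)v]+v(1-u-v).
\end{cases}
\end{equation}
Neumann conditions are always understood. We set
\[
K=A/B,\qquad \e=1-d_2\lambda_1 .
\]
In the original variables, $\e=1-d_2\lambda_1/a_2$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\bar g=\int_\Omega g$, $\tilde g=g-\bar g$. Let $E$ be the eigenspace of $\lambda_1$, let $\Pi$ be the orthogonal projection onto $E$, and let $Qg=\tilde g-\Pi g$. The letters $L$ and $c$ denote large and small positive constants. We fix $p=8$.

For $\varphi\in E$ with $\|\varphi\|=1$, put $m=m(\varphi)=-1/\min\varphi$ and
\[
I_k(\mu)=\int_\Omega(1+\mu\varphi)^{-k}\quad(0\le\mu\le m),\qquad h=I_2/I_1\quad(0\le\mu<m).
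\]
The next lemma comes from \cite{LNY2}; see also \cite{KW}. We include its short proof.

\begin{lem}\label{hlem}
On $(0,m)$ we have $1<I_1<h$, $I_1'>0$ and $h'>0$. Moreover $h(0)=1$, $I_2(m)=\infty$, and $h(\mu)\to\infty$ as $\mu\uparrow m$. If $N\le2$, then $I_1(m)=\infty$.
\end{lem}

\begin{proof}
The Jensen and Schwarz inequalities give $I_1>1$, $I_1^2<I_2$ and $I_2^2\le I_1I_3$. Since $\mu I_k'=k(I_{k+1}-I_k)$, we get $I_1'>0$ and
$\mu I_1^2h'=2I_1I_3-I_1I_2-I_2^2\ge I_2(I_2-I_1)>0$.
At a minimum point $x_0\in\overline\Omega$ of $\varphi$ the gradient vanishes, so $1+m\varphi\le L|x-x_0|^2$. Together with $h\ge\sqrt{I_2}$, this gives the remaining claims.
\end{proof}

Suppose that $K>1$ and that $\lambda_1$ is simple, with normalized eigenfunctions $\varphi^+$ and $\varphi^-=-\varphi^+$. For each sign let $\mu^\pm>0$ be the root of $h=K$, and put $\ell^\pm=1+\mu^\pm\varphi^\pm$. By Lemma \ref{hlem} the numbers
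\begin{equation}\label{k12}
k_1^\pm=\int_\Omega(1+\ell^\pm)(\varphi^\pm)^2,\qquad
k_2^\pm=\frac{1+\beta}{(\mu^\pm)^2}\Bigl(I_1(\mu^\pm)-1+\frac{A-BI_1(\mu^\pm)}{d_1\lambda_1}\Bigr)
\end{equation}
are positive. Convergence and stability refer to the cone $\cX$ of nonnegative pairs in $W^{1,p}(\Omega)^2$.

\begin{thm}\label{T1}
Let $A>B$, $\beta\ge0$ and $\underline d>0$, and let $\lambda_1$ be simple. There exist $\e_0,\alpha_0>0$ such that, for $d_1\ge\underline d$ and $\alpha\ge\alpha_0$, the nonconstant positive steady states of \eqref{S} with $-\infty<\e\le\e_0$ form exactly two disjoint smooth arcs $\Gamma^\pm$. There are numbers
\[
\e_*^\pm=2\sqrt{k_1^\pm k_2^\pm/\alpha}+O(1/\alpha)\in(0,\e_0)
\]
with the following properties.
\begin{enumerate}
\item[(i)] If $\e<\e_*^\pm$, then $\Gamma^\pm$ contains no steady state.
\item[(ii)] If $\e=\e_*^\pm$, it contains exactly one, denoted by $\lS^\pm=\uS^\pm$. This state is unstable.
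\item[(iii)] If $\e_*^\pm<\e\le\e_0$, it contains exactly two. The state $\uS^\pm$ with the larger $\bar v$ is asymptotically stable. The other state $\lS^\pm$ is unstable.
\end{enumerate}
For fixed $d_1$ and $\e\in(0,\e_0]$, as $\alpha\to\infty$, $\uS^\pm$ tends to a positive solution of \eqref{sh1}, and the pair $(u,\alpha v)$ belonging to $\lS^\pm$ tends to a positive solution of \eqref{sh2}.
\end{thm}

Since the list is complete, the states constructed at $\lambda_1$ in \cite{NWX,LNY2} are the $\uS^\pm$, and those constructed in \cite{LW,KW} are the $\lS^\pm$.

An \emph{entire solution} is a bounded nonnegative classical solution on $\overline\Omega\times\mathbb R$. It is \emph{homogeneous} if it does not depend on $x$. The next two theorems use the condition
\begin{equation}\tag{H}
K<I_1(m(\varphi))\quad\text{for every $\varphi\in E$ with $\|\varphi\|=1$.}
\end{equation}
By Lemma \ref{hlem}, \emph{condition {\rm(H)} holds automatically if $N\le2$ or $A\le B$}. We also fix an arbitrary number $\overline d>1/\lambda_1$.

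\begin{thm}\label{T2}
Let $\beta=0$ and $A\ne B$, and assume {\rm(H)}. The eigenvalue $\lambda_1$ may be multiple. There exist $D,\e_1>0$ with the following property. Let $d_1\ge D$, $d_2\le\overline d$, $\alpha\ge0$, and
\[
\e\le\e_1(1+\alpha)^{-1/2}\quad\text{if }A>B,\qquad \e\le\e_1\quad\text{if }A<B .
\]
Then every entire solution is homogeneous, and every solution converges to a constant steady state. In particular, positive solutions converge to $(K,0)$ if $A>\max\{B,C\}$, and to the positive constant state if $C<A<B$.
\end{thm}

\begin{thm}\label{T3}
Let $\beta=0$ and $A>B$, let $\lambda_1$ be simple, and assume {\rm(H)}. There exist $D,\e_1>0$ such that the following holds for $d_1\ge D$, $d_2\le\overline d$, $\e\le\e_1$ and all $\alpha\ge0$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{S} converges to a steady state as $t\to\infty$.
\item[(ii)] Every nonhomogeneous entire solution is one of the steady states in Theorem \ref{T1}, an orbit from $\lS^\pm$ to $\uS^\pm$ with the same sign, or an orbit from $\lS^\pm$ to $(K,0)$. In particular there is none unless $\alpha\ge\alpha_0$ and $\e\ge\min\{\e_*^+,\e_*^-\}$.
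\item[(iii)] Each connection in {\rm(ii)} occurs whenever its end points exist and are distinct.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{T2} is a homogenization result in the spirit of \cite{CHS}, with $D$ independent of $\alpha$. Theorem \ref{T1} shows that, for $A>B$, the threshold $d_2\lambda_1=1$ and the order $\alpha^{-1/2}$ are both sharp. The mechanism behind Theorem \ref{T3} is that $\rho=\bar v$ behaves like a solution of
\[
\dot\rho=\e\rho-k_1^\pm\rho^2-k_2^\pm/\alpha ;
\]
Proposition \ref{amp} gives the precise statement. Along this reduced flow, $\lS^\pm$ separates extinction from segregated coexistence.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{T3} holds for small $d_1$, for $\beta>0$, or without (H) when $N=3,4$. We make no claim about uniqueness of the connecting orbits, or about $d_2$ far below the critical value.
\end{remark}

We use the following known facts. In each of them the coefficients are fixed.
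\begin{enumerate}
\item[(P1)] System \eqref{S} generates a local semiflow on $\cX$, and solutions are smooth for $t>0$ \cite{Am}. If smooth compatible data converge in $C^3$, the solutions converge in $C^2(\overline\Omega)$ uniformly on bounded time intervals.
\item[(P2)] A bound in $\cX$ on $[t-1,t]$ gives a bound in $C^3(\overline\Omega)$ at time $t$. If $\beta=0$, a bound in $L^\infty$ suffices: apply $L^p$ estimates to $v$, H\"older estimates for divergence form equations to $u$, and then Schauder estimates.
\item[(P3)] Every solution is global and bounded in $L^\infty(\Omega\times(0,\infty))$ \cite[Theorem 1.1]{BGZ}.
\end{enumerate}
Fact (P3) enters only in Section \ref{last}. It is not needed for Theorem \ref{T1} or for the classification of entire solutions.

Section 3 determines the steady states, and Section 4 treats their stability. Section 5 proves estimates uniform in $\alpha$. Section 6 proves Theorems \ref{T2} and \ref{T3}.

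\section{Exact multiplicity of the nonconstant steady states}

In Sections 3 and 4 the hypotheses of Theorem \ref{T1} hold, and constants are uniform in $d_1\ge\underline d$. We omit the sign $\pm$ when it is fixed.

\subsection{Construction of the two curves}

Put $\rho=\bar v$, $V=v/\rho$, $\eta=1/(\alpha\rho)$ and $\kappa=1/d_1$. The stationary problem becomes
\begin{equation}\label{st}
\begin{cases}
\Delta[(\eta+V)u]+\kappa\eta\,\widetilde{uf}+\overline{uf}=0,\qquad f=A-Bu-C\rho V,\\
\lambda_1^{-1}(1-\e)\Delta[(1+\beta u)V]+V(1-u-\rho V)=0,\qquad\bar V=1 .
\end{cases}
\end{equation}
We treat $\rho$ and $\eta$ as independent parameters. Then $\eta=0$ gives \eqref{sh1}, and $\rho=0$ gives \eqref{sh2}. The unknown is $(u,V,\e)\in W^{2,p}_\nu\times W^{2,p}_\nu\times\mathbb R$, where the subscript indicates the Neumann condition.

At $\rho=\eta=0$, the triple $(1/\ell,\ell,0)$ solves \eqref{st} for every $\kappa$. With $Z=\ell U+W/\ell$, the linearized equations for $(U,W,\zeta)$ are
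\[
\Delta Z+\int_\Omega(A-2B/\ell)U=0,\qquad
\lambda_1^{-1}\Delta(W+\beta Z)+W-Z+\zeta\mu\varphi=0,\qquad \bar W=0 .
\]
In the variables $(Z,W,\zeta)$ the operator is a compact perturbation of an isomorphism. The first equation shows that its integral term vanishes and that $Z$ is constant. Testing the second with $1$ and $\varphi$ gives $Z=0$ and $\zeta=0$. Hence $W=\omega\varphi$ for some $\omega\in\mathbb R$. The integral term now equals
$\omega(AI_1-BI_2)'(\mu)=-\omega BI_1(\mu)h'(\mu)$, so $\omega=0$. Thus the linearization is invertible.

The implicit function theorem gives a locally unique smooth solution $(u,V,\e)(\rho,\eta,\kappa)$ for $|\rho|,|\eta|\le r_0$ and $0\le\kappa\le1/\underline d$. For small $r_0$, the functions $u$ and $V$ are positive and nonconstant. Testing \eqref{st} with $\varphi$ gives
\[
\e\langle V,\varphi\rangle=\rho\langle V^2,\varphi\rangle
+\eta\bigl(1+\beta(1-\e)\bigr)\Bigl(\frac\kappa{\lambda_1}\langle uf,\varphi\rangle-\langle u,\varphi\rangle\Bigr).
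\]
At $\rho=\eta=0$ we have $\langle V,\varphi\rangle=\mu$, $\langle V^2,\varphi\rangle=\mu k_1$, $\mu\langle u,\varphi\rangle=1-I_1$ and $\mu\langle uf,\varphi\rangle=A-BI_1$. So the Taylor expansion of $\e$ is
\begin{equation}\label{exp}
\e(\rho,\eta,\kappa)=k_1\rho+k_2\eta+O(\rho^2+\eta^2).
\end{equation}

Now fix a large $\alpha$ and put $\rho=e^s$, $\eta=e^{-s}/\alpha$, where $1/(\alpha r_0)\le e^s\le r_0$. Denote the solution by $(u^s,V^s,\cE(s))$. Since $\partial_s=\rho\partial_\rho-\eta\partial_\eta$,
\begin{gather}
\|(u^s-1/\ell,V^s-\ell)\|_{W^{2,p}}+\|\partial_s(u^s,V^s)\|_{W^{2,p}}+|\cE'|\le L(\rho+\eta),\label{slow}\\
\cE\ge c(\rho+\eta),\qquad \cE''=k_1\rho+k_2\eta+O(\rho^2+\eta^2)>0,\label{conv}
\end{gather}
provided $r_0$ is small. Thus $\cE$ is strictly convex, and $\cE\ge cr_0$ at the ends of its interval. At the minimum point $\rho+\eta=O(\alpha^{-1/2})$, so by \eqref{exp} the minimum is
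$\e_*=2\sqrt{k_1k_2/\alpha}+O(1/\alpha)$.

Take $\e_0<cr_0$, and let $\Gamma$ be the part of the curve where $\cE\le\e_0$. The equation $\cE(s)=\e$ then has the number of roots stated in Theorem \ref{T1}. We call them $\underline s\le\overline s$. The function $\e(\rho,\eta,\kappa)$ increases strictly in $\rho$ and in $\eta$, and $\rho\eta=1/\alpha$. So, for fixed $\e>0$, the two points $(\rho,\eta)$ tend to points of the positive $\eta$-axis and $\rho$-axis, respectively, as $\alpha\to\infty$. This proves the last statement of the theorem.

\subsection{Nonexistence of other steady states}

\begin{prop}\label{all}
If $\alpha_0$ is large and $\e_0$ is small, every nonconstant positive steady state with $\alpha\ge\alpha_0$ and $\e\le\e_0$ lies on $\Gamma^+\cup\Gamma^-$.
\end{prop}

\begin{proof}
Take nonconstant positive steady states $(u_n,v_n)$ with $\alpha_n\to\infty$ and $\limsup\e_n\le0$. It suffices to show that a subsequence lies on the curves. Put
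\begin{gather*}
r_n=\max v_n,\quad w_n=\frac{v_n}{r_n},\quad\theta_n=\frac{\alpha_nr_n}{1+\alpha_nr_n},\quad\delta_n=\frac1{d_{2,n}},\\
\Phi_n=(1-\theta_n+\theta_nw_n)u_n,\qquad\Psi_n=(1+\beta u_n)w_n .
\end{gather*}
Then
\begin{equation}\label{PP}
-\Delta\Phi_n=\kappa_n(1-\theta_n)u_nf_n,\qquad-\Delta\Psi_n=\delta_nw_n(1-u_n-r_nw_n).
\end{equation}
At a maximum point of $\Phi_n$ we have $f_n\ge0$. Hence $u_nw_n\le\Phi_n\le K$ in $\Omega$. At a maximum point of $\Psi_n$ we have $u_n+v_n\le1$, so $r_n\le1+\beta$. Also $\overline{u_nf_n}=0$ gives $\|u_n\|\le K$. In particular, $\Psi_n$ is bounded in $W^{2,p}$. Along a subsequence, $\Psi_n\to\Psi$ in $C^1$ with $\max\Psi\ge1$, and $(r_n,\theta_n,\delta_n,\kappa_n)\to(r,\theta,\delta,\kappa)$ with $0\le\delta\le\lambda_1$.

The Jacobian of $(u_n,w_n)\mapsto(\Phi_n,\Psi_n)$ is at least $1-\theta_n+\theta_nw_n$. If this quantity stays away from zero, then $u_n$ is bounded. In that case \eqref{PP} and elliptic regularity give a subsequence of $(u_n,w_n)$ converging in $W^{2,p}$.

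\emph{Step 1: $\theta=1$.} Suppose $\theta<1$. Then $r=0$, and the limit $(u,w)$ satisfies, with $y=1-\theta+\theta w$ and $\Phi=yu$,
\begin{equation}\label{lim2}
-\Delta\Phi=\kappa(1-\theta)Bu(K-u),\qquad-\Delta(w+\beta uw)=\delta(w-uw),
\end{equation}
together with $\int u(K-u)=\int w(1-u)=0$ and $\max w=1$. Thus $u\not\equiv0$, and $u>0$ by the strong maximum principle. Test the first equation with $Ky-\Phi=y(K-u)$ and with $\log(u/K)$. This gives
\[
K\int\nabla\Phi\cdot\nabla y\ge\int|\nabla\Phi|^2\ge0,\qquad
\int\nabla u\cdot\nabla y\le-\int\frac yu|\nabla u|^2 .
\]
Since $\theta uw=\Phi-(1-\theta)u$, it follows that
\begin{equation}\label{sign}
\theta^2\int\nabla(uw)\cdot\nabla w\ge(1-\theta)\int\frac yu|\nabla u|^2 .
\end{equation}
Let $[g]_j$ be the Fourier coefficient of $g$ along an eigenfunction with eigenvalue $\lambda_j\ge\lambda_1$. The second equation in \eqref{lim2} reads
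$(\lambda_j-\delta)[w]_j=-(\beta\lambda_j+\delta)[uw]_j$.
Hence $[w]_j[uw]_j\le0$, and the left side of \eqref{sign} is nonpositive. So $u$ is constant, and therefore $u=K>1$. This contradicts $\int w(1-u)=0$.

\emph{Step 2: $w_n$ stays away from zero.} The functions $u_nf_n$ are bounded above and have mean zero, so they are bounded in $L^1$. The Neumann Green function is nonnegative after a constant is added. Hence \eqref{PP} gives $\widetilde\Phi_n\to0$ in $L^1$, and $\widetilde\Phi_n\le o(1)$ uniformly. Let $\bar\Phi_n\to\tau$. Since $0\le\Phi_n-u_nw_n\le(1-\theta_n)u_n$, we get $u_nw_n\to\tau$ in $L^2$ and $u_nw_n\le\tau+o(1)$. Consequently
\[
w_n\to w:=\Psi-\beta\tau\ \text{ in }L^2,\qquad w_n\ge w-o(1)\ \text{ uniformly}.
\]
A weak $L^2$ limit $u$ of $u_n$ satisfies $uw=\tau$, and
\[
-\Delta w=\delta(w-rw^2-\tau),\qquad\tau=\int(w-rw^2).
\]
Here $w\not\equiv0$ because $\Psi\not\equiv0$. Testing with $\tilde w$ gives
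\[
\|\nabla w\|^2-\delta\|\tilde w\|^2+\delta r\int(w+\bar w)\tilde w^2=0 .
\]
So either $w$ is constant, or $r=0$, $\delta=\lambda_1$ and $\tilde w\in E$. In the latter case $\tau=\bar w>0$ and $1/w\in L^2$, so $w>0$ by Lemma \ref{hlem}. In both cases $w_n\ge c$, and we may assume that $(u_n,w_n)\to(u,w)$ in $W^{2,p}$.

\emph{Step 3: identification of the limit.} Suppose $r>0$, so that $w\equiv1$. From \eqref{PP} and the definition of $\Phi_n$,
\[
\|\widetilde\Phi_n\|\le o(1)(\|\tilde u_n\|+\|\tilde w_n\|),\qquad
\|\tilde u_n\|\le L(\|\widetilde\Phi_n\|+\|\tilde w_n\|).
\]
Hence $\|\tilde u_n\|\le L\|\tilde w_n\|$ and $\|\widetilde{u_nw_n}\|\le o(1)\|\tilde w_n\|$. The second equation in \eqref{PP} reads
\[
\bigl(\lambda_j-\delta_n(1-2r_n)\bigr)[w_n]_j=-(\beta\lambda_j+\delta_n)[u_nw_n]_j-\delta_nr_n[(w_n-1)^2]_j ,
\]
and the factor on the left is at least $c\lambda_j$. Thus $\|\tilde w_n\|\le o(1)\|\tilde w_n\|$. The steady states are then constant, a contradiction.

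Therefore $r=0$, $w/\bar w=1+\mu\varphi^\pm$ for some $\mu\ge0$, and $u=\bar w/w$. The identity $\int u(K-u)=0$ says that $h(\mu)=K$. So $\mu=\mu^\pm$ and $\delta=\lambda_1$. We have shown that $\rho_n,\eta_n,\e_n\to0$ and $(u_n,V_n)\to(1/\ell^\pm,\ell^\pm)$ in $W^{2,p}$. Local uniqueness for \eqref{st} completes the proof.
\end{proof}

\section{Slow motion along the curves and exchange of stability}

For a positive solution of \eqref{S}, define $\rho,V,\eta$ as before and put
\[
s(t)=\log\rho(t),\qquad\zeta=\e-\cE(s),\qquad U=u-u^{s},\qquad W=V-V^{s}.
\]
We call the solution \emph{$\delta$-close} on a time interval if
\[
\rho+\eta+|\e|+\|(u-1/\ell,V-\ell)\|_*\le\delta
\]
there. The norm $\|\cdot\|_*$ is that of $L^\infty$ if $\beta=0$, and that of $W^{2,p}$ if $\beta>0$.

\begin{prop}\label{amp}
There exists $\delta_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] A solution which is $\delta_0$-close on $(-\infty,t_*)$ satisfies there
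\[
|\dot s-\zeta|\le\tfrac12|\zeta|,\qquad\|U\|+\|W\|+|\dot\zeta|\le L|\zeta| .
\]
\item[(ii)] Let a solution be $\delta_0$-close on $[0,\infty)$, with $U(0)=W(0)=0$ and $\zeta(0)<0$. Then $\zeta<0$ for all $t$, and $\dot s\le\zeta/2$ for all large $t$.
\end{enumerate}
\end{prop}

The error in (i) is relative to $\zeta$, so the estimate remains useful at the turning point. The proof is an invariant cone argument of the kind used for inertial manifolds.

\begin{proof}
Consider a $\delta$-close solution. Here $o(1)$ tends to zero with $\delta$, and errors in equations are measured in $L^2(\Omega)$. Put $y=\eta+V$, $\Lambda=d_1/\eta\ge\underline d/\delta$, and
\[
Z=yu-(\eta+V^s)u^s=yU+u^sW,\qquad\cN=\|W\|_{H^1}+\|Z\|_{H^1}+|\zeta| .
\]
Then $U=Z/\ell-W/\ell^2+o(\cN)$ and $uV-u^sV^s=Z-\eta U$. We subtract the stationary equations for $(u^s,V^s)$ from the evolution equations and use \eqref{slow}:
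\begin{align}
u_t&=\Lambda\Delta Z+(A-2B/\ell)U+o(\cN),\label{ut}\\
V_t+\dot sV&=d_2\Delta(W+\beta Z-\beta\eta U)+W-Z+\zeta\mu\varphi+o(\cN).\notag
\end{align}
Integrating the second equation gives
\begin{equation}\label{sdot}
\dot s=-\bar Z+o(\cN),\qquad\dot\zeta=-\cE'\dot s=o(\cN).
\end{equation}
By \eqref{slow}, $U_t=u_t+o(\cN)$ and $W_t=V_t+o(\cN)$. Thus
\begin{equation}\label{Wt}
W_t=d_2\Delta(W+\beta Z-\beta\eta U)+W-\tilde Z+(\zeta+\bar Z)\mu\varphi+o(\cN).
\end{equation}

\emph{The infinite-dimensional part.} If $\beta>0$, then $\|\Delta U\|\le L(\|\Delta Z\|+\|\Delta QW\|+\cN)$, because multiplication by a $W^{2,p}$ function is bounded on $H^2$. So for every $\beta\ge0$, differentiating the definition of $Z$ gives
\[
Z_t=\Lambda y\Delta Z+O(\|\Delta Z\|+\|\Delta QW\|+\cN).
\]
Test this with $-\Delta Z$, and test \eqref{Wt} with $-\Delta QW$. Using the spectral gap above $\lambda_1$, we obtain
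\begin{align*}
\tfrac d{dt}\|\nabla Z\|^2&\le-c\Lambda\|\Delta Z\|^2+o(1)(\|\Delta QW\|^2+\cN^2),\\
\tfrac d{dt}\|\nabla QW\|^2&\le-c\|\Delta QW\|^2+L\|\Delta Z\|^2+o(\cN^2).
\end{align*}
Hence $Y_1=\|\nabla Z\|^2+\|\nabla QW\|^2$ satisfies $\dot Y_1\le-cY_1+o(\cN^2)$.

\emph{The two remaining modes.} Let $\omega=\langle W,\varphi\rangle$, and let $R$ denote any term of size $O(\sqrt{Y_1})+o(\cN)$. Evaluate $I_k$, $h$ and their derivatives at $\mu$. From \eqref{ut}, \eqref{Wt} and $BI_2=AI_1$,
\[
\bar U=I_1\bar Z+I_1'\omega+R,\qquad
\dot\omega=\mu(\zeta+\bar Z)+R,\qquad
\tfrac d{dt}\bar U=-AI_1\bar Z-BI_1h'\omega+R .
\]
Put $\xi_1=\omega-K\zeta/h'$ and $\xi_2=\zeta+(\bar U-I_1'\omega)/I_1$. Then $\xi_2=\zeta+\bar Z+R$, and
\[
\dot\xi_1=\mu\xi_2+R,\qquad\dot\xi_2=-Bh'\xi_1-(A+\mu I_1'/I_1)\xi_2+R .
\]
The matrix of this system has negative trace and positive determinant. Let $Y$ be the sum of a strict quadratic Lyapunov function for it and a large multiple of $Y_1$. Then $Y+\zeta^2$ is comparable to $\cN^2$. With \eqref{sdot}, for a fixed $\gamma>0$,
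\begin{equation}\label{Y}
\dot Y\le-2\gamma Y+o(1)\zeta^2,\quad
|\dot\zeta|\le o(1)(\sqrt Y+|\zeta|),\quad
|\dot s-\zeta|\le L\sqrt Y+o(1)|\zeta| .
\end{equation}

\emph{Conclusion.} Fix $k\in(0,1)$ with $L\sqrt k\le1/4$, and put $F=Y-k\zeta^2$. For small $\delta$,
\begin{equation}\label{F}
\dot F\le-\gamma F-\tfrac12\gamma k\zeta^2 ,
\end{equation}
and the estimates in (i) hold wherever $F\le0$. In case (i), $F$ stays bounded as $t\to-\infty$, by (P2) and $\rho\ge1/(\alpha\delta)$. So \eqref{F} forces $F\le0$.

In case (ii), $Y(0)\le L\zeta(0)^2$. By \eqref{Y}, $\zeta=(1+o(1))\zeta(0)$ on any fixed interval $[0,T]$. Choose first $T$ large and then $\delta$ small. Then \eqref{F} gives $F(T)\le0$, and hence $F\le0$ afterwards. In particular $|\dot\zeta|\le L|\zeta|$ for $t\ge T$, so $\zeta$ stays negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only stability remains. By \eqref{slow} and \eqref{conv}, we may decrease $\e_0$ and increase $\alpha_0$ so that the states on $\Gamma$ are $\delta_0/2$-close.

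Let $\e>\e_*$. A solution which stays in a small $\cX$-ball about $\uS$ for all $t\le0$ is $\delta_0$-close, by (P2) and interpolation. Since $\cE'(\overline s)>0$, Proposition \ref{amp}(i) shows that $|s-\overline s|$ decreases at an exponential rate. It is bounded as $t\to-\infty$, so it vanishes, and the solution is $\uS$.

If $\uS$ were unstable, solutions starting arbitrarily near it would leave a fixed ball of this kind. Shift the first exit times to zero and use (P2). The limit is a solution which stays in the ball for $t\le0$ and lies on its boundary at $t=0$. This is impossible, so $\uS$ is stable. The $\omega$-limit set of a nearby solution consists of entire solutions in the ball, so it equals $\{\uS\}$.

Finally, suppose that $\lS$ is stable for some $\e\ge\e_*$. Start from $(u^s,e^sV^s)$ with $s$ slightly less than $\underline s$. By (P1) and (P2), the solution is $\delta_0$-close for all $t\ge0$. Proposition \ref{amp}(ii) gives $s(t)<\underline s$ for all $t$, and eventually $\dot s\le(\e-\cE(s))/2$. As $\cE$ decreases to the left of $\underline s$, we get $s(t)\to-\infty$. This contradicts $\eta\le\delta_0$.
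\end{proof}

\section{Estimates of entire solutions uniform in the cross-diffusion rate}

In Sections 5 and 6 we assume $\beta=0$, (H), $d_2\le\overline d$, $d_1\ge D$ and $\e\le\e_1$, where $D$ is large and $\e_1$ is small. Constants do not depend on $d_1,d_2,\alpha,t$ or the solution. The symbol $o(1)$ denotes a quantity which tends to zero, with the same uniformity, as $D\to\infty$ and $\e_1\to0$.

An entire solution with $v\equiv0$ is homogeneous, because $\frac d{dt}\|\tilde u\|^2\le2(A-d_1\lambda_1)\|\tilde u\|^2$. All other entire solutions have $v>0$. For these we put
\[
M=\bar u,\quad\rho=\bar v,\quad V=\frac v\rho,\quad
\theta=\frac{\alpha\rho}{1+\alpha\rho},\quad y=1-\theta+\theta V,\quad\Lambda=d_1(1+\alpha\rho).
\]
With this choice of $y$ and $\Lambda$, the first equation reads $u_t=\Lambda\Delta(yu)+uf$.

\subsection{Upper bounds and compactness}

\begin{lem}\label{up}
We have $v\le1$, $M\le K$, $\int_t^{t+1}\|u\|^2\le L$, and
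\begin{equation}\label{half}
\|v\|_\infty\le L\exp\int_\Omega\log v\le L\rho,\qquad-L\le\dot\rho/\rho\le1 .
\end{equation}
\end{lem}

\begin{proof}
The first three bounds follow from comparison with the logistic equation and from $\dot M\le AM-B\|u\|^2$. For \eqref{half} we use $\log v$, as in Moser's proof of the Harnack inequality.

Let $G(t)=\log\|v(t)\|_\infty-\int\log v(t)\ge0$. The function $u$ is bounded, and the Neumann heat kernel at a fixed time has positive upper and lower bounds. Hence $G^*=\sup G$ is finite. Since $\frac d{dt}\int\log v\ge d_2\|\nabla\log v\|^2-K$, for $t'<t$ we have
\begin{equation}\label{G}
G(t)\le G(t')+\log\frac{\|v(t)\|_\infty}{\|v(t')\|_\infty}+K(t-t')-d_2\int_{t'}^t\|\nabla\log v\|^2 .
\end{equation}
The logarithm on the right is at most $t-t'$. Choose $t$ with $G(t)\ge G^*-1$. Then \eqref{G} yields $t'\in[t-2,t-1]$ with $\|\nabla\log v(t')\|\le L$ and $G(t')\ge G^*-L$.

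We may assume $G(t')\ge1$. By the Poincar\'e and Chebyshev inequalities, the set where $v(t')>e^{-G(t')/2}\|v(t')\|_\infty$ has measure at most $L/G(t')^2$. The heat kernel bound therefore gives
\[
\|v(t)\|_\infty\le L\rho(t')\le L\|v(t')\|_\infty/G(t')^2 .
\]
Inserting this in \eqref{G}, we get $2\log G(t')\le L$. Hence $G^*\le L$. Jensen's inequality and $\dot\rho/\rho=1-\int V(u+v)$ give the rest.
\end{proof}

We call a sequence of entire solutions \emph{admissible} if $v_n>0$, $d_{1,n}\to\infty$ and $d_{2,n}\to d\in[1/\lambda_1,\overline d]$. The rates $\alpha_n\ge0$ are arbitrary. Arbitrary time shifts preserve admissibility, so uniform estimates can be proved by contradiction at $t=0$. A superscript $0$ on $\rho,\theta,\Lambda$ denotes the value at $t=0$. We put $w_n=v_n/\rho_n^0$ and $y_n^0=1-\theta_n^0+\theta_n^0w_n$, so that
\begin{equation}\label{frozen}
\partial_tu_n=\Lambda_n^0\Delta(y_n^0u_n)+u_nf_n,\qquad
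\partial_tw_n=d_{2,n}\Delta w_n+w_n(1-u_n-\rho_n^0w_n).
\end{equation}

\begin{lem}\label{cpt}
Along a subsequence, $\rho_n^0\to\rho_\infty$, $\theta_n^0\to\theta_\infty$, $u_n\rightharpoonup u_\infty$ in $L^2_{\rm loc}$, and $w_n\to w$ locally uniformly on $\overline\Omega\times\mathbb R$. The limit satisfies $\bar w>0$, $\bar u_\infty\le K$ and
\begin{equation}\label{limit}
(1-\theta_\infty+\theta_\infty w)u_\infty=\tau(t),\qquad w_t=d\Delta w+w(1-u_\infty-\rho_\infty w),
\end{equation}
where $\tau$ is locally bounded. The norm $\|\tilde w\|$ is nonincreasing, and $\tilde w\equiv0$ if $\rho_\infty>0$. Consequently, all entire solutions satisfy
\begin{equation}\label{osc}
\|\tilde v\|_\infty=o(1).
\end{equation}
\end{lem}

\begin{proof}
We work on a bounded time interval and omit $n$ where possible. By Lemma \ref{up}, $w_n$ is bounded, and its reaction term is bounded in $L^2$. So a subsequence converges in $C_t(L^2_x)$. Dividing the first equation in \eqref{frozen} by $\Lambda^0$ and passing to the limit gives \eqref{limit}, with $\tau\le L\bar u_\infty\le L$.

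To prove uniform convergence we use $z=(1-\Delta)^{-1}u\ge0$, a device of Fujie and Jiang \cite{FJ}. Since the resolvent preserves order,
\[
z_t-d_2\Delta z+(\Lambda^0y^0-d_2)u=(1-\Delta)^{-1}(\Lambda^0y^0u+uf)-d_2z\le L\Lambda^0z .
\]
Now $\Lambda^0y^0\ge d_1\ge2d_2$ and $w_n\le Ly^0$. Duhamel's formula therefore gives, for $0<r<1$,
\begin{align*}
\int_{t-r}^te^{(t-t')d_2\Delta}(uw_n)\,dt'
&\le\frac L{\Lambda^0}e^{rd_2\Delta}z(t-r)+L\int_{t-r}^te^{(t-t')d_2\Delta}z\,dt'\\
&\le Lr^{-N/2}/\Lambda^0+Lr^{1/4}.
\end{align*}
Here we used $\|z\|_1=M$, $\|z\|_8\le L\|u\|$ and $\|e^{t\Delta}\|_{L^8\to L^\infty}\le Lt^{-1/4}$. It follows that
\[
\|w_n(t)-e^{rd_2\Delta}w_n(t-r)\|_\infty\le Lr^{-N/2}/\Lambda^0+Lr^{1/4}.
\]
For fixed $r$, the second term inside the norm converges uniformly. Letting $n\to\infty$ and then $r\to0$, we see that $w_n$ converges uniformly.

By \eqref{limit}, $u_\infty w$ is at each time a nondecreasing function of $w$. Testing with $\tilde w$ gives
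$\frac12\frac d{dt}\|\tilde w\|^2\le-\rho_\infty\bar w\|\tilde w\|^2\le-c\rho_\infty\|\tilde w\|^3$.
If $\rho_\infty>0$, this can hold on all of $\mathbb R$ only when $\tilde w\equiv0$. In either case $\|\tilde v_n(0)\|_\infty\to0$, which proves \eqref{osc}.
\end{proof}

\subsection{Lower bounds and strong convergence}

When $\theta_\infty=1$, a zero of $w$ would make the equation for $u$ degenerate. The next lemma excludes this. It is the only place where (H) is used directly.

\begin{lem}\label{pos}
Every limit in Lemma \ref{cpt} satisfies $w>0$ on $\overline\Omega\times\mathbb R$. If $\rho_\infty=0$ and $\theta_\infty=1$, there is a normalized $\varphi\in E$ such that, with $q=\tau/\bar w$,
\begin{equation}\label{plane}
w=\bar w\,(1+\mu(t)\varphi),\qquad u_\infty=\frac{q(t)}{1+\mu(t)\varphi},\qquad\dot\mu=\mu(q-d\lambda_1),
\end{equation}
and $0\le\mu(t)\le m'$ for some $m'<m(\varphi)$.
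\end{lem}

\begin{proof}
If $\rho_\infty>0$, then $w=\bar w>0$. If $\theta_\infty<1$, then $u_\infty$ is locally bounded and the strong maximum principle applies. So let $\rho_\infty=0$ and $\alpha_n\rho_n^0\to\infty$.

We first show that $Qw=0$. Let $\mathcal G$ be the inverse of $-\Delta$ on functions of mean zero; it is bounded in $L^1$. Put
\[
P=\tilde v-(d_1\alpha)^{-1}\mathcal G\tilde u ,
\]
so that $\|P-\tilde v\|_1\le L/\alpha$. In the equation for $P$, the competition term $uv$ cancels against the cross-diffusion term:
\begin{gather*}
P_t=d_2\Delta P+(1-2\rho)P+R,\\
R=-\widetilde{(\tilde v^2)}+\frac1{d_1\alpha}\bigl[(d_1-d_2)\tilde u+(1-2\rho)\mathcal G\tilde u-\mathcal G\widetilde{uf}\bigr].
\end{gather*}
By \eqref{osc}, $\|R\|_1\le o(1)\|P\|_1+L\alpha^{-1}(1+\|u\|^2)$.

Choose $\gamma>0$ with $\|e^{td_2(\Delta+\lambda_1)}Q\|_{L^1\to L^1}\le Le^{-2\gamma t}$ for $t\ge0$. For $t\le0$, let $\chi(t)=\exp\int_t^0(\e-2\rho)$. For large $n$ we have $\chi\le e^{-\gamma t}$. The function $Y=\chi P$ solves $Y_t=d_2(\Delta+\lambda_1)Y+\chi R$, and $\cN=\sup_{t\le0}e^{\gamma t}\|Y(t)\|_1$ is finite. Integrate the $Q$ component from $-\infty$ to $t$, and the $\Pi$ component from $t$ to $0$. By Lemma \ref{up},
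\[
\|QY(t)\|_1+\|\Pi Y(t)-\Pi Y(0)\|_1\le e^{-\gamma t}\bigl(o(1)\cN+L/\alpha\bigr).
\]
Hence $\cN\le L\|P(0)\|_1+L/\alpha$, and then
\[
\|Qv(0)\|_1\le o(1)\rho(0)+L/\alpha .
\]
The same estimate holds at every time. Dividing by $\rho_n^0$, we obtain $Qw=0$.

Now $w_t=d\Delta w+w-\tau$, so $\tilde w(t)=e^{(1-d\lambda_1)t}\tilde w(0)$ and $\frac d{dt}\bar w=\bar w(1-q)$. This gives \eqref{plane} with $0\le\mu\le m$. By (H), there is $m'<m$ with $I_1(m')>K$. While $\mu\ge m'$, the bound $\bar u_\infty\le K$ gives $q\le K/I_1(m')<1$, and hence $\dot\mu\le-c$. If $\mu>m'$ at some time, then $\mu$ would exceed $m$ at an earlier time. Thus $\mu\le m'$ and $w>0$.
\end{proof}

\begin{prop}\label{strong}
We have $c\le V\le L$, $|\nabla V|\le L$, $\int_t^{t+1}\|\Delta V\|^2\le L$, and
\begin{equation}\label{uform}
u=M\Bigl(\frac{y^{-1}}{\int_\Omega y^{-1}}+o(1)\Bigr)\quad\text{uniformly in }\overline\Omega .
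\end{equation}
In particular, $cM\le u\le LM$. In Lemma \ref{cpt}, $u_n$ and $\nabla w_n$ converge locally uniformly.
\end{prop}

\begin{proof}
Lemmas \ref{cpt} and \ref{pos} give $V\ge c$. For $u$ we use duality with a perturbed coefficient, as in \cite{CDF}. Take an admissible sequence and the fast time $\hat t=\Lambda^0t$. Then
\begin{equation}\label{fast}
u_{\hat t}=\Delta(y^0u)+uf/\Lambda^0 .
\end{equation}
On bounded $\hat t$-intervals, $y^0$ converges uniformly to a positive continuous function $y_*(x)$. Hence, for each $1<r<\infty$ and large $n$, the Neumann problem
\[
\psi_{\hat t}+y^0\Delta\psi=-\Theta\ \text{ in }\Omega\times(-2,0),\qquad\psi(\cdot,0)=0,
\]
satisfies $\|\psi\|_{W^{2,1}_r}\le L\|\Theta\|_{L^r}$. Let $\Theta\ge0$, so that $\psi\ge0$. Let $\chi(\hat t)\ge0$ be a cutoff vanishing near $-2$. Testing \eqref{fast} with $\chi\psi$ and using $f\le A$ gives
\[
\iint\chi u\Theta\le L\iint_{\operatorname{supp}\chi}u\psi .
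\]
By the parabolic Sobolev embedding, $\|\chi u\|_{L^{r_2}}\le L\|u\|_{L^{r_1}(\operatorname{supp}\chi)}$ whenever $1\le r_1<r_2<\infty$ and $1/r_1-1/r_2<2/(N+2)$. Starting from $M\le K$, finitely many steps bound $u$ in $L^p(\Omega\times(-1,0))$.

In the original time, this says that the mean of $\|u\|_p^p$ over $[t-1/\Lambda(t),t]$ is uniformly bounded. Adding adjacent intervals gives $\int_t^{t+1}\|u\|_p^p\le L$. So $w_n$ is locally bounded in $W^{2,1}_p$. Since $p>N+2$, the claims on $V$ and $\nabla w_n$ follow.

The diffusion term in \eqref{fast} is $\nabla\cdot(y^0\nabla u+u\nabla y^0)$, and its coefficients are now bounded. The local boundedness estimate for subsolutions gives $u\le L$. Hence $|f|\le L$ and $|\dot M|\le LM$. If $u\not\equiv0$, the De Giorgi--Nash--Moser estimates show that a subsequence of $u/M(0)$ converges locally uniformly in the fast time. The limit is a bounded solution of $U_{\hat t}=\Delta(y_*U)$ on $\Omega\times\mathbb R$ with $\bar U=1$. Put $\tau_*=1/\int y_*^{-1}$. Then
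\[
\frac d{d\hat t}\int\frac{(y_*U-\tau_*)^2}{y_*}=-2\|\nabla(y_*U)\|^2 ,
\]
and the Poincar\'e inequality forces $y_*U=\tau_*$. This proves \eqref{uform}. Since the $M_n$ are uniformly Lipschitz, $u_n$ converges locally uniformly.
\end{proof}

\subsection{A differential inequality for the inhomogeneity}

Put $\Phi=\rho yu$ and $\sigma=(\|\nabla v\|^2+\|\nabla\Phi\|^2)^{1/2}$. The solution is homogeneous exactly when $\sigma\equiv0$.

\begin{prop}\label{sig}
We have $\sigma/\rho=\|\nabla V\|+o(1)\le L$, and
\begin{equation}\label{sig1}
\frac12\frac d{dt}\sigma^2\le\Bigl(\e-c\rho-\frac{cM-L/d_1}{1+\alpha\rho}\Bigr)\sigma^2 .
\end{equation}
\end{prop}

\begin{proof}
Since $(\rho y)_t=\theta v_t+(1-\theta)\dot\rho y$,
\[
\Phi_t=\Lambda y\Delta\Phi+\theta d_2u\Delta v+H,\qquad
H=\Phi\bigl(f+(1-\theta)\dot\rho/\rho\bigr)+\theta uv(1-u-v).
\]
From $\nabla\Phi=\rho y\nabla u+\theta u\nabla v$ we get $\rho|\nabla u|+|\nabla H|\le L(|\nabla\Phi|+|\nabla v|)$. Test with $-\Delta\Phi$, and apply the Poincar\'e inequality to $\tilde H$. This gives
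\begin{equation}\label{Phi}
\tfrac12\tfrac d{dt}\|\nabla\Phi\|^2\le-c\Lambda\|\nabla\Phi\|^2+L\Lambda^{-1}\|\Delta v\|^2 .
\end{equation}
The function $X=\|\nabla\Phi\|^2/\rho^2$ is bounded for each solution, by (P2). It satisfies $\dot X\le-X+Ld_1^{-1}\|\Delta V\|^2$. Hence $X\le L/d_1$, which proves the first claim.

Next, $\nabla(uv)=(V/y)\nabla\Phi+u(1+\alpha v)^{-1}\nabla v$. Testing the equation for $v$ with $-\Delta v$ gives
\[
\tfrac12\tfrac d{dt}\|\nabla v\|^2\le-d_2\|\Delta v\|^2+\Bigl(1-c\rho-\frac{cM}{1+\alpha\rho}\Bigr)\|\nabla v\|^2+L\|\nabla\Phi\|\|\nabla v\| .
\]
Add \eqref{Phi}, and use Young's inequality and $\|\Delta v\|^2\ge\lambda_1\|\nabla v\|^2$. Since $\Lambda=d_1(1+\alpha\rho)$ is large, \eqref{sig1} follows.
\end{proof}

\section{Classification of entire solutions and global dynamics}

\subsection{Nonhomogeneous entire solutions}

In this subsection $(u,v)$ is a nonhomogeneous entire solution.

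\begin{lem}\label{away}
There is $\gamma_0>0$ such that $M+\rho\ge\gamma_0$ on $\mathbb R$. Moreover,
\begin{equation}\label{sig2}
\frac12\frac d{dt}\sigma^2\le\Bigl(\e-c\rho-\frac c{1+\alpha\rho}\Bigr)\sigma^2,
\end{equation}
and consequently
\begin{equation}\label{nec}
\e\ge c(1+\alpha)^{-1/2},\qquad\liminf_{t\to-\infty}\rho(t)\le L\e .
\end{equation}
If $K<1$, no such solution exists.
\end{lem}

\begin{proof}
By \eqref{sig1}, $\sigma$ grows at a rate of at most $o(1)$. Since $\sigma\not\equiv0$ and $\sigma\le L\rho$, for each fixed $\gamma>0$ we have
\begin{equation}\label{nodecay}
e^{-\gamma t}\rho(t)\to\infty\quad\text{as }t\to-\infty,
\end{equation}
provided $D$ is large and $\e_1$ is small.

We know that $u+v\le L(M+\rho)$. So, for small $\gamma_0$, the inequality $M+\rho<\gamma_0$ implies $\dot M\ge0$ and $\dot\rho\ge\rho/2$. If it held at one time, it would hold at all earlier times, contrary to \eqref{nodecay}. Thus $M+\rho\ge\gamma_0$, and \eqref{sig1} gives \eqref{sig2} for large $D$.

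As $\sigma$ is bounded, the factor in \eqref{sig2} cannot stay below a negative constant near $-\infty$. Since $\rho+(1+\alpha\rho)^{-1}\ge\frac12(1+\alpha)^{-1/2}$, we obtain \eqref{nec}.

Let $K<1$. We have $\frac d{dt}\int\log v\ge1-K-\rho$, and $|\log\rho-\int\log v|\le L$ by \eqref{half}. By \eqref{nec}, $\int\log v$ is very negative at some time. Its derivative is then at least $(1-K)/2$ at all earlier times. This contradicts \eqref{nodecay}.
\end{proof}

\begin{lem}\label{small}
Let $K>1$ and let $\lambda_1$ be simple. There exist a sign $\pm$ and $t_*\in(-\infty,\infty]$ such that the solution is $\delta_0$-close on $(-\infty,t_*)$. If $t_*<\infty$, then $\rho(t)>\rho(t_*)$ for $t<t_*$, and $(u,v)\to(K,0)$ as $t\to\infty$.
\end{lem}

\begin{proof}
\emph{Step 1: a small, nearly homogeneous $v$ decays.} There are $T,\gamma_1>0$ such that
\begin{equation}\label{decay}
\rho(t)\le\gamma_1,\quad\sigma(t)\le\gamma_1\rho(t)\quad\Longrightarrow\quad\rho(t+T)\le\rho(t)/2 .
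\end{equation}
Indeed, choose $T$ so that $\int_0^T(M-1)\ge1$ for every solution of $\dot M=BM(K-M)$ with $M(0)\ge\gamma_0$. Suppose that \eqref{decay} fails along an admissible sequence with $\gamma_1=1/n$. The limit has $\rho_\infty=0$, $\tilde w(0)=0$ and $\bar u_\infty(0)\ge\gamma_0$. By Lemma \ref{cpt} it is homogeneous for $t\ge0$. By Proposition \ref{strong}, $u_\infty$ then solves the logistic equation. So $\bar w(T)\le1/e$, a contradiction.

\emph{Step 2: bounds for $\rho$.} Put $\gamma_2=\gamma_1e^{-T}/2$ and $\Sigma=\max\{\sigma,\gamma_2\rho\}$. Then $\Sigma$ is comparable to $\rho$. Suppose $\rho(t)\le\gamma_1$. Use \eqref{decay} if $\sigma(t)\le\gamma_1\rho(t)$, and $\dot\rho\le\rho$ otherwise. In both cases
\begin{equation}\label{hf}
\gamma_2\rho(t+T)\le\Sigma(t)/2 .
\end{equation}
Together with \eqref{half}, \eqref{sig2} and $\e>0$, this gives, for a small $\gamma_3>0$,
\begin{equation}\label{Sig}
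\Sigma(t+T)\le\Sigma(t)\exp\Bigl[T\Bigl(\e-\gamma_3\Sigma(t)-\frac{\gamma_3}{1+\alpha\Sigma(t)}\Bigr)\Bigr].
\end{equation}
In one step, $\Sigma$ does not increase if $\Sigma\ge\e/\gamma_3$, and otherwise it at most doubles. By \eqref{nec}, we can start the iteration at arbitrarily negative times with $\Sigma\le L\e$. Hence $\rho\le L\e\le\gamma_1$ on $\mathbb R$.

Fix $\gamma_4>0$ so small that $\alpha\rho\le\gamma_4/\e$ implies $\gamma_3/(1+\alpha\Sigma)\ge2\e$. If $\alpha\rho(t_0)\le\gamma_4/\e$, iteration of \eqref{Sig} gives
\[
\rho(t)\le Le^{-\e(t-t_0)}\qquad(t\ge t_0).
\]
Since $\rho>0$, such times $t_0$ cannot be arbitrarily negative. Let $t_*$ be the first one, with $t_*=\infty$ if there is none. Then
\begin{equation}\label{re}
\rho+\eta\le L\e\quad\text{on }(-\infty,t_*).
\end{equation}
If $t_*<\infty$, then $\rho>\rho(t_*)$ before $t_*$. The $\omega$-limit set consists of entire solutions with $v\equiv0$ and $M\ge\gamma_0$. These are homogeneous, so they equal $(K,0)$.

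\emph{Step 3: the profile for $t<t_*$.} Take an admissible sequence of nonhomogeneous solutions, shifted so that $0<t_{*,n}$. By \eqref{nec} and \eqref{re}, any limit has $d\lambda_1=1$, $\rho_\infty=0$ and $\theta_\infty=1$. So \eqref{plane} holds and $\tilde w$ is independent of time. With Propositions \ref{strong} and \ref{sig}, this shows that
\[
\sigma(t')=\sigma(t)+o(1)\rho(t)\qquad(t<t_*,\ \ t\le t'\le t+T).
\]
In view of \eqref{hf}, the inequality $\sigma\ge\gamma_2\rho$ passes from $t$ to $t+T$ when $t<t_*$. It holds at arbitrarily negative times, since otherwise \eqref{decay} would make $\rho$ unbounded. Therefore $\sigma\ge c\rho$ on $(-\infty,t_*)$.

In the limit we thus have $c\le\mu\le m'$ and $\gamma_0\le qI_1(\mu)\le K$ for $t\le0$. The equation $\dot M=\int uf$ and \eqref{plane} give the planar system
\[
\dot\mu=\mu(q-1),\qquad\frac{\dot q}q=A-Bqh(\mu)-\frac{\mu I_1'(\mu)}{I_1(\mu)}(q-1).
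\]
If $\varphi=\varphi^\pm$, it has the Lyapunov function
\[
\mathcal L=q-1-\log q+B\int_{\mu^\pm}^\mu\frac{h(r)-K}r\,dr,\qquad
\dot{\mathcal L}=-\Bigl(Bh+\frac{\mu I_1'}{I_1}\Bigr)(q-1)^2 .
\]
Here $\mathcal L\ge0$, with equality only at $(\mu,q)=(\mu^\pm,1)$. The backward orbit stays in a compact subset of $(0,m)\times(0,\infty)$. Its limit set is invariant and lies in $\{q=1\}$, so it is the point $(\mu^\pm,1)$. Hence $\mathcal L\equiv0$, and $(u_n,V_n)(0)\to(1/\ell^\pm,\ell^\pm)$ uniformly.

So for every $t<t_*$, the pair $(u,V)$ is within $o(1)$ of one of the two profiles. By continuity the sign does not change. Together with \eqref{re}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Apply Theorem \ref{T1} and Proposition \ref{amp} with $\underline d=1$. If $\e_1$ is small, \eqref{nec} implies $\alpha\ge\alpha_0$. By Lemma \ref{small}, Proposition \ref{amp}(i) applies on $(-\infty,t_*)$. So $\zeta$ either vanishes identically or has a fixed sign there. In the first case $\dot s=0$ and $U=W=0$, and the solution is a steady state on $\Gamma^\pm$.

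In the second case, $s$ is bounded and strictly monotone on $(-\infty,t_*)$. Its limit at $-\infty$ is a root of $\cE=\e$. Since $\dot s$ has the sign of $\e-\cE(s)$, this root is $\underline s$. The estimate for $U,W$ and (P2) show that the solution tends to $\lS^\pm$ as $t\to-\infty$.

If $\zeta>0$, then $s$ increases, so $t_*=\infty$ by Lemma \ref{small}. Hence $s\to\overline s$, and the solution tends to $\uS^\pm$. If $\zeta<0$, then $s$ and $\zeta$ both decrease. Since $s$ is bounded on $(-\infty,t_*)$, we must have $t_*<\infty$, and the solution tends to $(K,0)$.
\end{proof}

\subsection{Convergence and existence of connecting orbits}\label{last}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}(i)]
Under the hypotheses of Theorem \ref{T2}, with $\e_1$ small, Lemma \ref{away} shows that all entire solutions are homogeneous.

Homogeneous solutions solve the Lotka--Volterra equations. These have finitely many equilibria, because $A\ne B$. They also have the classical strict Lyapunov function
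$(Bu^2/2-Au)/C+uv+v^2/2-v$, whose derivative is $-uf^2/C-v(1-u-v)^2$. Order the constant steady states by this function. In the case of Theorem \ref{T3}, place the nonconstant states above them, with $\lS^\pm$ highest. In both theorems there are then finitely many steady states, and every nonstationary entire solution goes from a higher one to a lower one.

By (P2) and (P3), every solution has a compact $\omega$-limit set consisting of entire solutions. The steady states in this set form a Morse decomposition of it. An $\omega$-limit set is internally chain transitive, so it lies in a single Morse set \cite{HSZ}. Thus the solution converges.

Finally, integrating \eqref{S} over $\Omega$ shows that a positive solution cannot converge to a constant state at which an absent species has a positive growth rate. This gives the last statement of Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
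We claim that, for any partition of the steady states into two nonempty classes, some orbit connects the two classes. By (i), the basins of the classes partition the connected set $\cX$. So one of the basins, say $\mathcal B$, is not closed. Its closure is positively invariant, and therefore contains a steady state of the other class. Let $S$ be the lowest such state.

Solutions starting in $\mathcal B$ near $S$ must leave a fixed small ball about $S$ which contains no other steady state. Shift their first exit times to zero. By (P2) and (P3), we obtain a nonstationary entire solution in $\overline{\mathcal B}$ which starts from $S$. It ends at a lower steady state in $\overline{\mathcal B}$. By the choice of $S$, that state belongs to the class of $\mathcal B$. This proves the claim.

Take first $\{\uS^\pm\}$, when $\uS^\pm\ne\lS^\pm$, and then $\{\lS^\pm,\uS^\pm\}$ as one of the classes. By (ii), the resulting orbits go from $\lS^\pm$ to $\uS^\pm$ and from $\lS^\pm$ to $(K,0)$, respectively.
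\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.

\bibitem{BGZ} X. Bai, H. Guo and M. Zhou, Global classical solutions and uniform boundedness for the two-species SKT system, arXiv:2612.32914.

\bibitem{BDD} H. Bouton, L. Desvillettes and H. Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2507.19512.

\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes and K. Fellner, Improved duality estimates and applications to reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 39 (2014), 1185--1204.

\bibitem{CHS} E. Conway, D. Hoff and J. Smoller, Large time behavior of solutions of systems of nonlinear reaction-diffusion equations, \emph{SIAM J. Appl. Math.} 35 (1978), 1--16.

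\bibitem{FJ} K. Fujie and J. Jiang, Global existence for a kinetic model of pattern formation with density-suppressed motilities, \emph{J. Differential Equations} 269 (2020), 5338--5378.

\bibitem{HSZ} M. W. Hirsch, H. L. Smith and X.-Q. Zhao, Chain transitivity, attractivity, and strong repellors for semidynamical systems, \emph{J. Dynam. Differential Equations} 13 (2001), 107--131.

\bibitem{Ka} Y. Kan-on, Stability of singularly perturbed solutions to nonlinear diffusion systems arising in population dynamics, \emph{Hiroshima Math. J.} 23 (1993), 509--536.

\bibitem{KiW} K. Kishimoto and H. F. Weinberger, The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains, \emph{J. Differential Equations} 58 (1985), 15--21.

\bibitem{Ku} K. Kuto, Limiting structure of shrinking solutions to the stationary Shigesada--Kawasaki--Teramoto model with large cross-diffusion, \emph{SIAM J. Math. Anal.} 47 (2015), 3993--4024.

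\bibitem{KW} K. Kuto and Y. Wu, The existence and instability of blowing-up steady states for the Shigesada--Kawasaki--Teramoto competition model with cross-diffusion, arXiv:2511.15039.

\bibitem{LaTW} K.-Y. Lam, D. Tang and Z.-A. Wang, Existence of positive steady-state solutions to the SKT competition system with cross-diffusion, \emph{SIAM J. Math. Anal.} 57 (2025), 6039--6071.

\bibitem{LW} Q. Li and Y. Wu, Existence and instability of some nontrivial steady states for the SKT competition model with large cross diffusion, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 3657--3682.

\bibitem{LN} Y. Lou and W.-M. Ni, Diffusion vs cross-diffusion: an elliptic approach, \emph{J. Differential Equations} 154 (1999), 157--190.

\bibitem{LNW} Y. Lou, W.-M. Ni and Y. Wu, On the global existence of a cross-diffusion system, \emph{Discrete Contin. Dyn. Syst.} 4 (1998), 193--203.

\bibitem{LNY1} Y. Lou, W.-M. Ni and S. Yotsutani, On a limiting system in the Lotka--Volterra competition with cross-diffusion, \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 435--458.

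\bibitem{LNY2} Y. Lou, W.-M. Ni and S. Yotsutani, Pattern formation in a cross-diffusion system, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 1589--1607.

\bibitem{LoTW} Y. Lou, Y. Tao and M. Winkler, Nonexistence of nonconstant steady-state solutions in a triangular cross-diffusion model, \emph{J. Differential Equations} 262 (2017), 5160--5178.

\bibitem{MNTT} M. Mimura, Y. Nishiura, A. Tesei and T. Tsujikawa, Coexistence problem for two competing species models with density-dependent diffusion, \emph{Hiroshima Math. J.} 14 (1984), 425--449.

\bibitem{SKT} N. Shigesada, K. Kawasaki and E. Teramoto, Spatial segregation of interacting species, \emph{J. Theoret. Biol.} 79 (1979), 83--99.
\end{thebibliography}

\end{document}
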